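\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[vmargin=3cm,hmargin=3cm]{geometry}
\numberwithin{equation}{subsection}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cA}{\mathcal{A}}
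\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}

\title{The fibers of scheme-theoretic tropicalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14T10 (primary), 05B35 (secondary)}

\begin{document}

\begin{abstract}
We show that the scheme-theoretic tropicalization of Giansiracusa and Giansiracusa loses almost no
information. Over an algebraically closed valued field, every integral closed subscheme of a toric
variety is determined by its tropical scheme, up to an isometric embedding of a field of definition
and a torus translation of trivial valuation. There is no restriction on the dimension, the
characteristic or the valuation, so the result includes complex curves with the trivial valuation.
Inside a torus the same holds for reducible, non-reduced and mixed-dimensional subschemes, under one
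condition on stabilizers. We end with examples showing that this condition cannot be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A tropical variety is a finite polyhedral object, and it usually forgets most of the variety it came
from. Giansiracusa and Giansiracusa \cite{GG} showed that it is the set of points of a scheme over
an idempotent semiring. Given a toric scheme $X$ and a valued field $\nu\colon k\to S$, their main
theorem provides a map
\[
\Trop^\nu_X\colon\{\text{closed subschemes of }X_k\}\to\{\text{closed subschemes of }X_S\}
\]
from which the set-theoretic tropicalization can be recovered. They also proved that $\Trop(Z)$
determines the Hilbert polynomial of a projective subscheme $Z$, and the tropical multiplicities of
a hypersurface. This raises the question of exactly how much of $Z$ is determined by $\Trop(Z)$.

Maclagan and Rinc\'on \cite{MR20} recovered the multiplicities in every codimension. They also
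showed that $\Trop(Z)$ is equivalent to the collection of valuated matroids of the ideal of $Z$,
which led to the theory of tropical ideals \cite{MR18}. Tropical schemes are known to separate some
hypersurfaces whose equations have the same valuation \cite[\S8.1]{GG}, and unpublished work of
Maclagan and Mincheva, reported in \cite[\S1.2]{FM}, uses them to separate plane conics with the
same tropical variety. For finite schemes a good deal is lost. Silversmith \cite{Silversmith} showed
that, for points on $\PP^1$ with the trivial valuation, tropicalization sees only the vanishing of
Schur polynomials. Laikin \cite{Laikin} found subschemes of length four in $\PP^2$ with the same
tropicalization and different graded Betti numbers. We show that in positive dimension the
situation is the opposite.

Fix a totally ordered idempotent semifield $S$, such as the tropical numbers $\T$, and algebraically
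closed valued fields $\nu\colon k\to S$ and $\nu'\colon k'\to S$. Let $T$ be the torus of $X$. We
call closed subschemes $Z\subset X_k$ and $Z'\subset X_{k'}$ \emph{conjugate} if there are a
subfield $k_0\subset k$, an embedding $\sigma\colon k_0\to k'$ with $\nu'\circ\sigma=\nu|_{k_0}$, a
closed subscheme $Z_0\subset X_{k_0}$, and points $t\in T(k)$, $t'\in T(k')$ with the same
coordinate-wise valuation, such that
\[
Z=t\cdot(Z_0\otimes_{k_0}k)\qquad\text{and}\qquad Z'=t'\cdot(Z_0\otimes_{k_0,\sigma}k').
\]
Conjugate subschemes have the same tropicalization, and our main result is the converse. A
\emph{coset} is a translate of a subtorus. The \emph{associated subvarieties} of $Z$ are its
irreducible and embedded components, with their reduced structure. For $Z\subset T_k$ we consider
the following condition.
\begin{itemize}
\item[$(*)$] There is an irreducible component $Z_1$ of $Z$, of dimension $\dim Z$, such that no
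associated subvariety of $Z$ (including $Z_1$) lies in a single orbit of the stabilizer of $Z_1$.
\end{itemize}

\begin{thmA}\label{thm:A}
Let $Z\subset T_k$ be a closed subscheme satisfying $(*)$, and let $Z'\subset T_{k'}$ be any closed
subscheme. Then $\Trop^\nu_T(Z)=\Trop^{\nu'}_T(Z')$ if and only if $Z$ and $Z'$ are conjugate. This
applies in particular when
\begin{enumerate}
\item $Z$ is equidimensional, has no embedded components, and is not supported on a finite union of
cosets contained in $Z$; or
\item $Z$ has no associated subvariety of dimension zero, and some component of dimension $\dim Z$
has finite stabilizer.
\end{enumerate}
\end{thmA}

For the trivial valuation, $\Trop(Z)$ records only which sets of monomials are linearly dependent on
$Z$. So the theorem says, for example, that a complex Laurent polynomial with a non-binomial
irreducible factor is determined by the supports of its multiples, up to a unit, a rescaling of the
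variables and a field embedding. For integral subschemes no hypothesis is needed.

\begin{thmA}\label{thm:B}
Let $X$ be a toric scheme and $Z\subset X_k$ an integral closed subscheme. The fiber of
$\Trop^\nu_X$ through $Z$ consists exactly of the closed subschemes of $X_k$ conjugate to $Z$.
\end{thmA}

Thus the tropical scheme of an integral $Z\subset\PP^n_k$ determines every invariant that is
unchanged by torus translation and extension of valued fields. Besides the Hilbert polynomial, these
include the graded Betti numbers, smoothness and normality, the Hodge numbers when $Z$ is smooth,
and the valuation of the $j$-invariant when $Z$ is a smooth curve of genus one. Our last result
describes what remains true when $(*)$ fails.

\begin{thmA}\label{thm:C}
Suppose that $Z\subset T_k$ has a component $Z_1$ of dimension $\dim Z$ that is not a coset, and let
$T_1\subset T$ be the largest subtorus stabilizing $Z_1$. Write $(-)^+$ for the operation that
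deletes the primary components supported in an orbit of $T_1$.
\begin{enumerate}
\item If $\Trop^\nu_T(Z)=\Trop^{\nu'}_T(Z')$, then $Z^+$ and $(Z')^+$ are conjugate.
\item The deleted components cannot be recovered in general. A line in $\Gm^2$ with an embedded
point can have the same tropicalization as the union of that line with an isolated point.
\end{enumerate}
\end{thmA}

We do not classify the fibers through non-integral subschemes all of whose top-dimensional
components are cosets. These can be larger than a conjugacy class (Example~\ref{ex:points}).

Here is the idea of the proof. The tropical scheme knows the dimension of the span of any finite set
of monomials in the coordinate ring $A$ of $Z$. We would like to run the classical constructions of
von Staudt on these spans and so recover the field. The obstacle is that dimensions of spans do not
control iterated intersections. We therefore look for subspaces of $A$ that can be cut out of every
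larger finite-dimensional subspace by a span of monomials. These can be adjoined to the monomials
at no cost. To produce them we use relations of the form
\[
1+(\text{sparse middle terms})+c\,x^d=0
\]
with $d$ very large. Two neighboring translates of such a relation act as a wire. A configuration
of monomials placed near $x^d$ imposes a linear condition near $1$ through the wire, and has no
other effect there. For a hypersurface, the relation is the minimal polynomial of a high power of
a monomial. We prove that the wire has no other effect by looking at the points where the
hypersurface meets its torsion translates. The general case follows by projection.

\subsection{Organization of the paper}
In \S\ref{sec:prelim} we translate equality of tropical schemes into linear algebra. In
\S\ref{sec:transport} we define wires and show that they suffice to reconstruct an ideal. Wires are
constructed for hypersurfaces in \S\ref{sec:hyp} and for general subschemes in \S\ref{sec:general},
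which proves Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and~\ref{thm:C} are deduced in
\S\ref{sec:last}.

\section{Algebraic preliminaries: circuits, spans, and contractions}\label{sec:prelim}

We write $S$ multiplicatively, with addition given by the maximum. The character lattice of $T$ is
$M$. The coefficient of $x^w$ in a polynomial $g$ is $g_w$, and $\nu(g)$ is the coefficient-wise
valuation of $g$.

\subsection{Circuits}

Let $P\subset M$ be the monoid of an affine toric chart and $I\subset k[P]$ an ideal. The
$S$-module $\trop(I)$ is spanned by the $\nu(g)$ with $g\in I$. The tropical scheme of $I$ is
defined by the $S$-module congruence on $S[P]$ generated by the \emph{bend relations} of the
elements of $\trop(I)$, or equivalently of any spanning set \cite[\S5.1, \S6.1]{GG}. These relations
identify a polynomial with each result of deleting one of its terms.

A \emph{circuit} of $I$ is a nonzero element of minimal support. It is determined up to a scalar by
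its support, and every $g\in I$ is a linear combination of circuits supported in $\supp g$. The
next lemma is essentially \cite[Theorem 1.1]{MR20}. We include a proof for general $S$ and $P$.

\begin{lemma}\label{lem:circuits}
Ideals $I\subset k[P]$ and $I'\subset k'[P]$ have the same tropical scheme if and only if their
circuits have the same supports, and $\nu(G)$ is proportional to $\nu'(G')$ whenever $G\in I$ and
$G'\in I'$ are circuits with the same support.
\end{lemma}

\begin{proof}
Let $g\in I$ and $w\in\supp g$. Among the $h\in I$ with $h_w=g_w$ and $\nu(h)\le\nu(g)$, choose one
of minimal support. If $h$ were not a circuit, some nonzero $h_1\in I$ would be supported in
$\supp h\smallsetminus\{w\}$. We could scale $h_1$ so that $\nu(h_1)\le\nu(h)$ and the two share a
term, and then $h-h_1$ would contradict minimality. Summing over $w$ shows that the valuations of
circuits span $\trop(I)$. This proves sufficiency.

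Conversely, suppose that the tropical schemes agree, and let $\phi$ be a linear form on $k[P]/I$.
By the ultrametric inequality, the $S$-linear map $x^w\mapsto\nu(\phi(x^w))$ respects the bend
relations of $I$. It therefore respects those of $I'$. So for $g'\in I'$ the maximum of
$\nu'(g'_w)\nu(\phi(x^w))$ is zero or is attained twice. If the monomials of a nonzero $g'\in I'$
were independent modulo $I$, we could violate this by taking $\phi$ nonzero on exactly one of them.
By symmetry, the circuits have the same supports. Given circuits $G,G'$ with common support $C$ and
distinct $a,b\in C$, choose $\phi$ with $\phi(x^a)=1$ that vanishes on the monomials of
$C\smallsetminus\{a,b\}$. Then $\phi(x^b)=-G_a/G_b$, so $\nu'(G'_a/G'_b)=\nu(G_a/G_b)$.
\end{proof}

Extension of scalars does not change the circuits, up to scalars, and translation by $t$ divides the
coefficient of $x^w$ by $x^w(t)$. Hence conjugate subschemes have the same tropicalization.

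\subsection{Accessible subspaces}\label{sec:accessible}

From now on $P=M$ unless we say otherwise. Let $I\subset k[M]$ and $I'\subset k'[M]$ be ideals with
quotient rings $A$ and $A'$. For $B\subset M$, let $A_B\subset A$ and $A'_B\subset A'$ be the spans
of the monomials $x^w$ with $w\in B$. The pair $(I,I')$ is \emph{matched} if $\dim A_B=\dim A'_B$
for every finite $B$. Equivalently, the circuits have the same supports. We then say that circuits
with the same support \emph{correspond}. Ideals with the same tropical scheme are matched.

Fix a matched pair, and put $\bk=k\times k'$, $\bA=A\times A'$ and $\bA_B=A_B\times A'_B$. Bold
letters denote pairs, as in $\bc=(c,c')\in\bk$. A \emph{subspace} of $\bA$ means a product
$\bV=V\times V'$ of finite-dimensional subspaces of $A$ and $A'$.

\begin{definition}\label{def:accessible}
A subspace $\bV$ is \emph{accessible} if, for every finite $B\subset M$ with $\bV\subset\bA_B$,
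there is a finite $\Sigma\subset M$ with $\bA_\Sigma\cap\bA_B=\bV$.
\end{definition}

It is enough to check this for all sufficiently large $B$. We will often use the equality
\begin{equation}\label{eq:dim}
\dim(A_\Sigma\cap A_B)=\dim(A'_\Sigma\cap A'_B),
\end{equation}
which holds because $A_\Sigma+A_B=A_{\Sigma\cup B}$.

\begin{lemma}\label{lem:accessible}
\leavevmode
\begin{enumerate}
\item Each $\bA_B$ with $B$ finite is accessible. Sums and monomial multiples of accessible
subspaces are accessible.
\item If $\bV$ is accessible, then $\dim(V\cap A_B)=\dim(V'\cap A'_B)$ for every finite $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) only sums need an argument. Let $\bV_1+\bV_2\subset\bA_B$. Choose $\Sigma_1$ with
$\bA_{\Sigma_1}\cap\bA_B=\bV_1$, and then $\Sigma_2$ with
$\bA_{\Sigma_2}\cap\bA_{B\cup\Sigma_1}=\bV_2$. Suppose that $s_i\in\bA_{\Sigma_i}$ and
$s_1+s_2\in\bA_B$. Then $s_2\in\bV_2\subset\bA_B$, and so $s_1\in\bV_1$. Thus
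$\Sigma_1\cup\Sigma_2$ works for the sum. By \eqref{eq:dim}, the two factors of an accessible
subspace have the same dimension. Applying this to $\bV$, $\bA_B$ and their sum gives (2).
\end{proof}

In any matroid, being equal or lying on a common circuit is an equivalence relation
\cite[\S4.1]{Oxley}. Here this relation on $M$ is invariant under translation, so its classes are
the cosets of a subgroup $M_0=M_0(I)$. We call $u\in M$ \emph{free} if $1$ and $x^u$ are linearly
independent in $A$.

\begin{lemma}\label{lem:linked}
Let $u$ be free and $W=\{0,u\}$.
\begin{enumerate}
\item If $u\in M_0$, then $\bA_\Sigma\cap\bA_W=\bk(x^u-\bc)$ for some finite $\Sigma$ and some
$\bc\in\bk^\times$.
\item If $I$ and $I'$ have the same tropical scheme, then every $\bc\in\bk^\times$ arising in this
way satisfies $\nu(c)=\nu'(c')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a circuit $G$ whose support contains $W$, and put $\Sigma=\supp G\smallsetminus W$.
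For (2), note that $x^u$ lies in $A_{\Sigma\cup\{0\}}$ while neither $1$ nor $x^u$ lies in
$A_\Sigma$. So there are corresponding circuits $G,G'$ whose support contains $W$ and lies in the
disjoint union $\Sigma\cup W$. Then $c=-G_0/G_u$ and $c'=-G'_0/G'_u$, and
Lemma~\ref{lem:circuits} applies.
\end{proof}

\subsection{Contractions}

The following notion is modelled on contraction of matroids.

\begin{definition}\label{def:contraction}
A pair of ideals $J\supset I$, $J'\supset I'$ is a \emph{contraction} of $(I,I')$ if every finite
$B\subset M$ admits a finite $\Sigma\subset M\smallsetminus B$ such that
\[
A_B\cap A_\Sigma=A_B\cap(J/I)\qquad\text{and}\qquad A'_B\cap A'_\Sigma=A'_B\cap(J'/I').
\]
\end{definition}

For a subgroup $L\subset M$, the \emph{$L$-saturation} of $I$ consists of the $g$ such that
$hg\in I$ for some nonzero $h\in k[L]$. It is obtained by deleting the primary components of $I$
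that meet $k[L]\smallsetminus\{0\}$.

\begin{lemma}\label{lem:contraction}
\leavevmode
\begin{enumerate}
\item A contraction $(J,J')$ is matched, and $M_0(J)\subset M_0(I)$. If $I$ and $I'$ have the same
tropical scheme, then so do $J$ and $J'$.
\item A contraction of a contraction is a contraction.
\item The $L$-saturations of $I$ and $I'$ form a contraction.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the span of $B$ modulo $J$ has dimension $\dim A_{B\cup\Sigma}-\dim A_\Sigma$, so $(J,J')$
is matched. Let $g,g'$ be corresponding circuits of $J,J'$, with support $B$. Since the class of $g$
lies in $A_\Sigma$, there are corresponding circuits $G,G'$ of $I,I'$ whose support lies in
$B\cup\Sigma$ and meets $B$. Their parts supported on $B$ lie in $J$ and $J'$, so these parts are
nonzero multiples of $g$ and $g'$. The other assertions follow from this and
Lemma~\ref{lem:circuits}.

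For (2), choose $\Sigma_2$ for $B$ and the second contraction, then choose $\Sigma_1$ for
$B\cup\Sigma_2$ and the first contraction, and take $\Sigma_1\cup\Sigma_2$.

For (3), let $J$ be the $L$-saturation of $I$. Choose an injective homomorphism
$\omega\colon L\to\R$ and put $\Sigma_m=B+\{w\in L:\omega(w)\ge m\}$. This set is disjoint from $B$
for large $m$. The module $J/I$ is killed by a single nonzero element of $k[L]$, which we may take
to be $1-h$ with $\omega>0$ on $\supp h$. Each $g\in A_B\cap(J/I)$ equals $h^jg$ for all $j$, so it
lies in $A_{\Sigma_m}$.

For the reverse inclusion, give the fraction field $k(L)$ the real valuation defined by $\omega$.
Let $\phi_1,\dots,\phi_r$ be linear coordinates on the $k(L)$-span of $B$ in $A\otimes_{k[L]}k(L)$.
The valuation is bounded above on the nonzero elements of the finite-dimensional $k$-spaces
$\phi_i(A_B)$. On $\phi_i(A_{\Sigma_m})$ it is at least $m$ minus a constant. So for large $m$ all
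the $\phi_i$ vanish on $A_B\cap A_{\Sigma_m}$, which therefore lies in $J/I$. The same argument
applies to $I'$. Fix $m$ large enough for both ideals, and take for $\Sigma$ a sufficiently large
finite subset of $\Sigma_m$.
\end{proof}

\section{Transport and reconstruction}\label{sec:transport}

In this section $(I,I')$ is a matched pair of proper ideals, defining $Z$ and $Z'$.

\subsection{Wires}

\begin{definition}\label{def:wire}
Let $u$ be free and $W=\{0,u\}$. We call $u$ \emph{transportable} if $\bV\cap\bA_W$ is accessible
whenever $\bV$ is. Given a finite set $B\supset W$, a \emph{wire} for $u$ and $B$ consists of an
accessible subspace $\bU$, a vector $d\in M$ and a scalar $\bc\in\bk^\times$ such that
\begin{itemize}
\item[(W1)] $(1+\bc x^d)\bA_W\subset\bU$;
\item[(W2)] if $a,b\in A_B$ and $a+x^db\in U$, then $a\in A_W$ and $b=ca$.
\end{itemize}
\end{definition}

Condition (W2) concerns $I$ alone. This is why Theorem~\ref{thm:A} needs no hypothesis on $Z'$.

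\begin{lemma}\label{lem:wire}
If there is a wire for $u$ and every finite $B\supset W$, then $u$ is transportable.
\end{lemma}

\begin{proof}
Let $\bV\subset\bA_B$ be accessible, with $B\supset W$, and take a wire for $u$ and $B$. We claim
that
\[
(U+x^dV)\cap A_B=V\cap A_W\qquad\text{and}\qquad (U'+x^dV')\cap A'_B\supset V'\cap A'_W.
\]
Both inclusions $\supset$ follow from (W1), on writing $a=(1+\bc x^d)a-x^d\bc a$. If $a\in A_B$ and
$a-x^dv\in U$ with $v\in V$, then (W2) gives $a\in A_W$ and $a=-v/c\in V$. This proves the claim.
Both $\bV$ and $\bU+x^d\bV$ are accessible, so Lemma~\ref{lem:accessible}(2) shows that the second
inclusion is also an equality. Now choose a finite $B_1\supset B$ with
$\bU+x^d\bV\subset\bA_{B_1}$, and a finite $\Sigma$ with $\bA_\Sigma\cap\bA_{B_1}=\bU+x^d\bV$. Then
$\bA_\Sigma\cap\bA_B=\bV\cap\bA_W$.
\end{proof}

It suffices to construct wires in one direction.

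\begin{lemma}\label{lem:propagate}
Suppose that $x^w$ is nonconstant on every associated subvariety of $Z$.
\begin{enumerate}
\item The powers of $x^w$ are linearly independent in $A$. For each finite $B$ we have
$A_B\cap x^{nw}A_B=0$ when $n$ is large.
\item If $w\in M_0$ and all positive multiples of $w$ are transportable, then every free vector is
transportable.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis says that $A$ is torsion-free over $k[x^{\pm w}]$. So the submodule generated by
$A_B$ is free, and (1) follows by comparing degrees. For (2), let $u$ be free and
$B\supset W=\{0,u\}$. Choose $d=nw$ with $n>0$ and $A_B\cap x^dA_B=0$. By Lemma~\ref{lem:linked}(1)
and the transportability of $d$, some $\bk(1+\bc x^d)$ with $\bc\in\bk^\times$ is accessible. Then
$\bU=(1+\bc x^d)\bA_W$ is accessible by Lemma~\ref{lem:accessible}(1). It satisfies (W1), and it
satisfies (W2) by the choice of $d$.
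\end{proof}

\subsection{Recovering the field and the coefficients}

The next proof is a version of von Staudt's construction of a field from incidence relations.

\begin{proposition}\label{prop:reconstruct}
Suppose that $Z$ and $Z'$ have the same tropicalization. Assume that every free vector is
transportable, that $A_{M_0}$ is infinite-dimensional, and that some circuit has at least three
terms. Then $Z$ and $Z'$ are conjugate.
\end{proposition}

\begin{proof}
All exponents in this proof lie in $M_0$. For $b-a$ free, put
\[
\Phi(a,b)=\{\bc\in\bk^\times:\bk(x^b-\bc x^a)\text{ is accessible}\}.
\]
This set depends only on $b-a$, and $\Phi(b,a)=\Phi(a,b)^{-1}$. By Lemma~\ref{lem:linked} it is
nonempty and lies in the group $\bk^1=\{\bc\in\bk^\times:\nu(c)=\nu'(c')\}$.

\emph{Multiplication.} Suppose that $x^a,x^b,x^z$ are independent, and let $\bc\in\Phi(a,b)$ and
$\be\in\Phi(b,z)$. The accessible subspace $\bk(x^b-\bc x^a)+\bk(x^z-\be x^b)$ meets
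$\bA_{\{a,z\}}$ in $\bk(x^z-\bc\be x^a)$. Hence $\Phi(a,b)\Phi(b,z)\subset\Phi(a,z)$. Applying this
to all orderings of the triple gives
\[
\bc^{-1}\Phi(a,b)=(\bc\be)^{-1}\Phi(a,z)=\be^{-1}\Phi(b,z).
\]
This common set $\Gamma$ does not depend on $\bc\in\Phi(a,b)$, so it is a subgroup of $\bk^1$. Any
two free vectors $u_1,u_2$ occur in independent triples $(0,u_1,z)$ and $(0,u_2,z)$ with the same
$z$, since $A_{M_0}$ is infinite-dimensional. So every $\Phi(a,b)$ is a coset of the same group
$\Gamma$, and $\Phi(a,b)\Phi(b,z)=\Phi(a,z)$ in $\bk^1/\Gamma$ for independent triples.

\emph{Translation.} For arbitrary $a,b$, put $\Psi(a,b)=\Phi(a,z)\Phi(z,b)$, where
$x^z\notin A_{\{a,b\}}$. Two choices $z_1,z_2$ give the same value, as one sees by comparing each
with a third choice $z$ such that $x^z\notin A_{\{a,b,z_1,z_2\}}$. Thus $\Psi$ extends $\Phi$, is
invariant under translation, and satisfies $\Psi(a,b)\Psi(b,e)=\Psi(a,e)$ for all $a,b,e$. So
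$w\mapsto\Psi(0,w)$ is a homomorphism $M_0\to\bk^1/\Gamma$. It lifts to $\bk^1$ because $M_0$ is a
free abelian group. The lift extends to $\psi\colon M\to\bk^1$ because $\bk^1$ is divisible.

The two components of $\psi$ are points $t\in T(k)$ and $t'\in T(k')$ with the same valuation.
Replace $Z,Z'$ by $t^{-1}Z,(t')^{-1}Z'$, which amounts to replacing $x^w$ by $\psi(w)^{-1}x^w$. Now
$\Phi(a,b)=\Gamma$ whenever $b-a$ is free. Put $\bK=\Gamma\cup\{0\}$. For $b-a$ free and
$\bc\in\bk$, we then have
\begin{equation}\label{eq:K}
\bk(x^b-\bc x^a)\text{ is accessible}\iff\bc\in\bK.
\end{equation}
Indeed, Lemma~\ref{lem:accessible}(2) with $B=\{b\}$ rules out the case in which exactly one of
$c,c'$ is zero.

\emph{Addition.} Let $\sum_{w\in C}\bg_wx^w$, with $\bg_w\in\bk^\times$, be a pair of corresponding
circuits. After multiplying by a monomial we may assume that $C\subset M_0$. Fix $w_0\in C$, choose
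$z$ with $x^z\notin A_C$, and choose any $\bc_w\in\bK$ for $w\in C\smallsetminus\{w_0\}$. The
subspace $\sum_{w\ne w_0}\bk(x^w-\bc_wx^z)$ is accessible. The monomials appearing in it form a
basis of $\bA_{C\cup\{z\}}$, so it meets $\bA_{\{z,w_0\}}$ in $\bk(x^{w_0}-\bc x^z)$, where
\[
\bc=-\sum_{w\ne w_0}\bc_w\,\bg_w/\bg_{w_0}.
\]
By transportability and \eqref{eq:K}, this element lies in $\bK$.

Taking one $\bc_w$ equal to $1$ and the others zero gives $-\bg_w/\bg_{w_0}\in\Gamma$ for all
distinct $w,w_0\in C$. Now use a circuit with at least three terms. The product of three such
ratios around a triangle is $-1$, so $-1\in\Gamma$. Letting two of the $\bc_w$ vary shows that $\bK$
is closed under addition. Thus $\bK$ is a subfield of $k\times k'$, and so it is the graph of an
embedding $\sigma\colon k_0\to k'$ of a subfield $k_0\subset k$. This embedding preserves valuations
because $\Gamma\subset\bk^1$.

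Finally, we have shown that every pair of corresponding circuits is proportional to
$(G,\sigma(G))$ for some $G\in k_0[M]$. Since circuits span the ideals, these polynomials $G$ define
the required $Z_0$.
\end{proof}

\section{Hypersurfaces}\label{sec:hyp}

\subsection{A non-divisibility statement}

To verify (W2) we need to know that $\tau^N-1$ rarely divides $\alpha+\xi^N\beta$ when $\tau$ and
$\xi$ are multiplicatively independent. Proposition~\ref{prop:nondiv} below is in the spirit of the
theorem of Ailon and Rudnick \cite{AR} on common divisors of $\tau^N-1$ and $\xi^N-1$. Their
theorem fails in positive characteristic \cite{Silverman}, so we restrict $N$ to the powers of a
prime $q\ne\operatorname{char}k$. Our first lemma takes care of nilpotents.

\begin{lemma}\label{lem:leading}
Let $Q$ be a finitely generated $k$-algebra, $\fp$ a prime of $Q$, and $E\subset Q$ a
finite-dimensional subspace. There are a dense affine open set $\cY\subset\Spec Q/\fp$ and a
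finite-dimensional space $E_0$ of regular functions on $\cY$ with the following property. Suppose
that $\alpha_1,\dots,\alpha_r\in E$ are not all zero in $Q_\fp$. Then there are
$\bar\alpha_1,\dots,\bar\alpha_r\in E_0$, not all zero, such that whenever
$\sum\eta_i\alpha_i\in gQ$ with $\eta_i\in Q$ and $g\in Q\smallsetminus\fp$, the function
$\sum\eta_i\bar\alpha_i$ vanishes at every zero of $g$ in $\cY$.
\end{lemma}

\begin{proof}
By Krull's intersection theorem, there is an $n$ such that the image of $E$ in $Q_\fp$ meets
$\fp^nQ_\fp$ only in $0$. After inverting an element outside $\fp$, we may assume that
$\fp^j/\fp^{j+1}$ is free over $Q/\fp$ for $j<n$. Fix bases, put $\cY=\Spec Q/\fp$, and let $E_0$ be
spanned by the coordinates of the classes of elements of $E\cap\fp^j$, for $j<n$.

Given the $\alpha_i$, let $j<n$ be maximal such that they all lie in $\fp^j$. Choose a coordinate on
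$\fp^j/\fp^{j+1}$ that does not kill them all, and let $\bar\alpha_i$ be its values. If
$\sum\eta_i\alpha_i=g\gamma$, then $\gamma\in\fp^j$, because $g$ is a nonzerodivisor on $Q/\fp^j$.
So $g$ divides $\sum\eta_i\bar\alpha_i$ in $Q/\fp$.
\end{proof}

The next lemma is known. The Galois argument goes back to Bogomolov \cite{Bogomolov} and Boxall
\cite{Boxall}.

\begin{lemma}\label{lem:torsion}
An irreducible closed curve in $\Gm^2$ over $k$ that contains infinitely many points of $q$-power
order is a coset.
\end{lemma}

\begin{proof}
The curve is defined over a finitely generated field $k_1$ containing $\mu_{q^2}$. The Galois group
of $k_1(\mu_{q^\infty})/k_1$ is $1+q^a\Z_q$ for some $a\ge2$. Fix $j$. A point $p$ of order $q^n$,
with $n\ge a+j$, is then Galois conjugate to $\epsilon p$, where $\epsilon=p^{q^{n-j}}$ has order
$q^j$. Infinitely many points of the curve give the same $\epsilon$, and this $\epsilon$ stabilizes
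the curve. Since $j$ is arbitrary, the stabilizer is infinite.
\end{proof}

\begin{proposition}\label{prop:nondiv}
Let $Q$ be a finitely generated $k$-algebra, $E\subset Q$ a finite-dimensional subspace, and
$\tau,\xi\in Q^\times$. Let $\fp_1,\dots,\fp_s$ be primes such that $\tau$ and $\xi$ are
multiplicatively independent modulo $k^\times$ in each $Q/\fp_i$. There is a power $N$ of $q$ such
that any $\alpha,\beta\in E$ with
\[
\alpha+\xi^N\beta\in(\tau^N-1)Q
\]
are zero in every $Q_{\fp_i}$.
\end{proposition}

\begin{proof}
Throughout, $N$ and $m$ are powers of $q$. Fix $\fp=\fp_i$ and take $\cY$ and $E_0$ from
Lemma~\ref{lem:leading}. If $(\tau,\xi)\colon\cY\to\Gm^2$ is dominant, shrink $\cY$ so that this map
is flat. Let $\cY_N\subset\cY(k)$ be the set where $\tau^N=1$. These sets increase with $N$, and
their union is dense because $\tau$ is nonconstant. Hence:
\begin{itemize}
\item[$(\dagger)$] in a fixed finite-dimensional space of regular functions on $\cY$, only $0$
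vanishes on $\cY_N$ once $N$ is large.
\end{itemize}
Call $N$ \emph{bad} for $\fp$ if $\alpha=\xi^N\beta$ on $\cY_N$ for some $\alpha,\beta\in E_0$ that
are not both zero. By Lemma~\ref{lem:leading}, it suffices to find an $N$ that is bad for no
$\fp_i$. We claim that, for each sufficiently large $m$, there are only finitely many $N$ such that
both $N$ and $Nm$ are bad for $\fp$. Given this, take first $m$ and then $N$ large. At most one of
the $s+1$ numbers $N,Nm,\dots,Nm^s$ is bad for each $\fp_i$, and the proposition follows.

To prove the claim, fix a normal projective model of $\cY$. The orders along prime divisors of
quotients of nonzero elements of $E_0$ are bounded in absolute value by some $m_0$. Let $m>m_0$, and
suppose that $N$ and $Nm$ are both bad for infinitely many $N$. For a large such $N$, let
$(\alpha,\beta)$ and $(\alpha_1,\beta_1)$ be the witnesses. All four functions are nonzero by
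$(\dagger)$. The function $\alpha^m\beta_1-\alpha_1\beta^m$ vanishes on $\cY_N$, so it is zero,
again by $(\dagger)$. Thus $(\alpha/\beta)^m=\alpha_1/\beta_1$, and by the choice of $m$ the
function $\alpha/\beta$ is constant. So for infinitely many $N$ there are $0\ne\beta_N\in E_0$ and
$\gamma_N\in k^\times$ with
\begin{equation}\label{eq:constant}
\beta_N\cdot(\xi^N-\gamma_N)=0\quad\text{on }\cY_N.
\end{equation}

If $(\tau,\xi)$ is flat, then $\xi$ is nonconstant on each component of each fiber of $\tau$. Then
\eqref{eq:constant} forces $\beta_N$ to vanish on $\cY_N$, contradicting $(\dagger)$.

Otherwise the closure of the image of $(\tau,\xi)$ is a curve. There is a finite subset of
$\bigcup\cY_N$ on which no nonzero element of $E_0$ vanishes identically. So, keeping only an
infinite subset of our values of $N$, we may assume that one point $p_0$ satisfies $p_0\in\cY_N$ and
$\beta_N(p_0)\ne0$ for all of them. Then $\gamma_N=\xi(p_0)^N$. The union over these $N$ of the sets
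$\{p\in\cY_N:\beta_N(p)\ne0\}$ is dense in $\cY$. Indeed, if a regular function $h$ vanishes on it,
then $(\dagger)$ applied to $hE_0$ gives $h=0$. By \eqref{eq:constant}, the map
$(\tau,\xi/\xi(p_0))$ sends this dense set to points of $q$-power order. By
Lemma~\ref{lem:torsion} the image curve is a coset, contradicting the independence of $\tau$ and
$\xi$.
\end{proof}

\subsection{Construction of wires}\label{sec:hypwires}

For a nonzero Laurent polynomial $f$, let $\Lambda(f)$ be the group generated by the differences of
elements of $\supp f$. Since $k$ is algebraically closed, an irreducible polynomial that is not a
binomial has a Newton polytope of dimension at least two, and no monomial $x^w$ with $w\ne0$ is
constant on its zero set.

\begin{proposition}\label{prop:hyp}
Let $f\in k[M]$ be a nonzero nonunit with no binomial factor, and let $(I,I')$ be a matched pair
with $I=(f)$. Then every nonzero vector is transportable. For each nonzero $d\in\Lambda(f)$ there is
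a $\bc\in\bk^\times$ such that $\bk(1+\bc x^d)$ is accessible.
\end{proposition}

\begin{proof}
Every nonzero vector is free. A comparison of Newton polytopes shows that $f$ is a circuit, so
$\Lambda(f)\subset M_0$. The second assertion therefore follows from the first and
Lemma~\ref{lem:linked}(1).

\emph{Step 1: a height function.} Choose a surjection $\ell\colon M\to\Z$ such that
\begin{itemize}
\item[(i)] $\ell$ is injective on $\supp f$;
\item[(ii)] no linear reflection of $M_\R$ with fixed hyperplane $\ker\ell_\R$ carries the Newton
polytope of an irreducible factor of $f$ to a translate of itself.
\end{itemize}
A general $\ell$ will do. To see this for (ii), let $\Delta$ be such a polytope and $\Pi$ the
linear space parallel to it. A reflection as in (ii) restricts to one of the finitely many
automorphisms of $\Pi$ that preserve $\Delta$ up to translation. Its fixed space
$\Pi\cap\ker\ell_\R$ is nonzero, as $\dim\Pi\ge2$. So $\ell$ only has to avoid finitely many proper
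subspaces.

Since $\Lambda(f)$ has rank at least two, it contains a nonzero $w\in\ker\ell$. By
Lemmas~\ref{lem:wire} and~\ref{lem:propagate}, it suffices to construct a wire for each nonzero
$u\in\ker\ell$ and each finite $B\supset W=\{0,u\}$.

\emph{Step 2: the relation.} Choose a subgroup of finite index in $\ker\ell$ that has $u$ as a basis
vector. Let $R$ be its group algebra over $k$, and $K$ the fraction field of $R$. By (i), $A$ is a
finite free $R$-module. Write $A\otimes_R\overline K=\prod_i\cA_i$ as a product of local algebras,
and let $a\mapsto a_i$ be the residue map $A\to\cA_i\to\overline K$. The kernel of this map is
generated by an irreducible factor of $f$.

Let $z=x^v$ with $\ell(v)=1$. The minimal polynomial of $z\in A\otimes_RK$ over $K$ is
$\prod_\rho(X-\rho)^{m_\rho}$, where $\rho$ runs over the distinct $z_i$. Let $D$ be its degree.
All $\rho^{\pm1}$ are integral over the normal ring $R$. So the coefficients lie in $R$, and the
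constant term is a unit of $R$, that is, a scalar times a monomial $x^e$. Put $d_0=Dv-e$ and
$\xi=x^{d_0}$.

Choose a prime $q\ne\operatorname{char}k$ that does not divide the order of any ratio $z_i/z_j$
that is a root of unity. For $N$ a power of $q$, the $\rho^N$ are distinct, and $z^N-z_i^N$ is a
unit multiple of $z-z_i$ in $\cA_i$. So the minimal polynomial of $z^N$ is
$\prod_\rho(X-\rho^N)^{m_\rho}$. Dividing it by its constant term and putting $X=z^N$ gives
\[
F=1+F^\circ+c\,\xi^N\in I,
\]
where $c\in k^\times$ and $0<\ell<ND$ on $\supp F^\circ$. We have $F^\circ\ne0$, since $f$ divides
no binomial. By minimality:
\begin{itemize}
\item[$(\ddagger)$] if an element of $I$ is a polynomial in $z^N$ over $R$ of degree at most $D$,
with constant term $a\in R$, then it equals $aF$.
\end{itemize}
In particular $F$ is a circuit. Write the corresponding circuit of $I'$ as
$1+(F')^\circ+c'\xi^N$. Put
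\[
\Sigma=\supp F^\circ+W,\qquad \bU=\bA_\Sigma,\qquad d=Nd_0,\qquad \bc=(c,c').
\]
Then (W1) holds. We will choose $N$ so that (W2) holds.

\emph{Step 3: independence of the conjugates of $\xi$.} Regard the $\xi_i$ as vectors in the
$\Q$-vector space $\overline K^\times/k^\times$. They are nonzero because $d_0\ne0$. We claim that
they do not lie on one line.

Suppose that they do. Fix $i$, let $(f_1)$ be the kernel of $a\mapsto a_i$, and use this map to
embed $K_1=k(\ker\ell)$ in $\overline K$. The automorphisms of $\overline K$ over $K_1$ permute the
$\xi_j$, so they act on the line by signs. If they all act trivially, then a power of $\xi_i$ is a
constant times its norm to $K_1$. This norm is a unit of $k[\ker\ell]$, so a monomial of nonzero
height is constant on $V(f_1)$, which is impossible. Hence some automorphism sends $\xi_i$ to
$\gamma/\xi_i$ with $\gamma\in k^\times$.

The principal prime ideal $(f_1)\cap k[\ker\ell\oplus\Z d_0]$ is then invariant under the
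substitution $\xi\mapsto\gamma/\xi$ that fixes $k[\ker\ell]$. Up to a unit, its generator is a
product of torus translates of $f_1$ in $k[M]$. So its Newton polytope is homothetic to that of
$f_1$. This contradicts (ii) and proves the claim.

Join $i$ and $j$ by an edge when $\xi_i$ and $\xi_j$ are linearly independent. By the claim, the
resulting graph is complete multipartite with at least two parts. In particular it is connected and
has no isolated vertex.

\emph{Step 4: verification of} (W2). In $Q=A\otimes_RA$, put $\tau=z\otimes z^{-1}$ and
$\partial a=a\otimes1-1\otimes a$, and write $\xi$ also for $\xi\otimes1$. For each edge $(i,j)$,
let $\fp_{ij}$ be the kernel of the map $Q\to\overline K$ given by $a\otimes b\mapsto a_ib_j$. This
map sends $\xi$ to $\xi_i$ and $\tau^D$ to $\xi_i/\xi_j$. So Proposition~\ref{prop:nondiv} applies
to the primes $\fp_{ij}$ and the space $E=\partial(A_B)$. Let $N$ be the number it provides.

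Suppose that $a,b\in A_B$ and that $a+\xi^Nb=H$ in $A$, where $H$ is a polynomial supported on
$\Sigma$. Both $H$ and $\xi^N$ lie in $R[z^N]$, so $\partial H$ and $\partial(\xi^N)$ are divisible
by $\tau^N-1$. It follows that
\[
\partial a+\xi^N\partial b\in(\tau^N-1)Q.
\]
For every edge, $\partial a$ and $\partial b$ therefore vanish in $Q_{\fp_{ij}}$, and hence in the
local ring $\cA_i\otimes_{\overline K}\cA_j$. The equation $a\otimes1=1\otimes a$ in this ring says
that the images of $a$ in $\cA_i$ and $\cA_j$ are the same scalar. By Step 3, $a$ is a scalar in
$A\otimes_R\overline K$. Thus $a\in K$, and $a\in R$ because it is integral over $R$. Likewise
$b\in R$.

Now $(\ddagger)$ gives the identity of polynomials $a-H+\xi^Nb=aF$. Hence $b=ca$ and
$aF^\circ=-H$. Taking Newton polytopes,
\[
\operatorname{Newt}(a)+\operatorname{Newt}(F^\circ)\subset[0,u]+\operatorname{Newt}(F^\circ).
\]
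Comparing support functions gives $\operatorname{Newt}(a)\subset[0,u]$. The only monomials of $R$
on this segment are $1$ and $x^u$, so $a\in A_W$.
\end{proof}

\section{General closed subschemes of a torus}\label{sec:general}

In this section $Z=V(I)$ satisfies $(*)$, $\delta=\dim Z$, and $(I,I')$ is a matched pair. The
letter $Y$ ranges over the associated subvarieties of $Z$.

\subsection{Projection to a hypersurface}\label{sec:projection}

The closure of $YZ_1^{-1}$ has dimension greater than $\delta$. Otherwise all the translates
$yZ_1^{-1}$ with $y\in Y$ would coincide, and $Y$ would lie in an orbit of the stabilizer of $Z_1$.

For a subgroup $L\subset M$ of rank $\delta+1$, let $\pi\colon T_k\to T^L=\Spec k[L]$ be the
projection. If $L$ is general, then a given subvariety of dimension $e$ has an image of dimension
$\min(e,\delta+1)$. Indeed, its function field has a valuation, trivial on $k$, that maps $M$ to a
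group of rank $e$, and monomials with independent values are algebraically independent. We may
therefore fix $L$ so that the closure of $\pi(Z_1)$ is an irreducible hypersurface $V(f_1)$ and all
the maps
\[
\mu_Y\colon Y\times Z_1\to T^L,\qquad (y,z)\mapsto\pi(y)\pi(z)^{-1},
\]
are dominant. The case $Y=Z_1$ shows that $f_1$ is not a binomial. The ideal $I\cap k[L]$ is
nonzero, since $\dim Z<\dim T^L$. Let $f$ be the greatest common divisor of its elements, with all
binomial factors removed. Then $f_1$ divides $f$. Let $s$ be the number of distinct irreducible
factors of $f$, and $m$ their largest multiplicity.

Choose a dense open set $\Omega\subset T^L$ over which every $\mu_Y$ is flat and surjective, and
such that $\pi(Y)\not\subset\zeta V(f_1)$ for all $\zeta\in\Omega$ and all $Y$. Then choose
$w\in\bigcap_{j=1}^m\Lambda(f_1^j)$ such that
\begin{itemize}
\item[(a)] $x^w$ is nonconstant on every $Y$;
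\item[(b)] the codimension one subtorus $H_w\subset T^L$ on which $x^w=1$ meets $\Omega$.
\end{itemize}
This is possible for the following reasons. The intersection has finite index in $\Lambda(f_1)$,
which has rank at least two. Condition (b) excludes finitely many lines. Condition (a) excludes a
proper subspace of $\Lambda(f_1)_\Q$ for each $Y$. For if all of $\Lambda(f_1)$ were constant on
$Y$, then $\pi(Y)$ would lie in an orbit of the stabilizer of $V(f_1)$, and $\mu_Y$ would not be
dominant.

For a positive integer $N$ that is invertible in $k$, put $L_N=\Z w+NL$. Let $\Theta_N$ be the
kernel of $T^L\to T^{L_N}$, a reduced finite group. Let $F_N$ be the least common multiple of the
$\Theta_N$-translates of $f$. After multiplying by a monomial, $F_N$ lies in $k[L_N]$ and generates
the ideal $(f)\cap k[L_N]$. It has no binomial factor, and $F_N$ divides $F_{N'}$ when $N$ divides
$N'$. We need three properties of these polynomials.

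\begin{lemma}\label{lem:FN1}
The matched pair $(I\cap k[L_N],\,I'\cap k'[L_N])$ has a contraction of the form $((F_N),J'_N)$.
\end{lemma}

\begin{proof}
Intersect a primary decomposition of $I\cap k[L]$ with $k[L_N]$. This gives
$I\cap k[L_N]=(F_N)\cap(g)\cap\mathfrak a$, where $g$ is a product of binomials and $V(\mathfrak a)$
has codimension at least two. Saturating with respect to a general subgroup of corank one deletes
$\mathfrak a$. Saturating with respect to $\Z e$ deletes a factor $x^e-\gamma$ of $g$. None of these
operations affects $(F_N)$, since no factor of $F_N$ has a Newton polytope parallel to one of the
subgroups used. Now apply Lemma~\ref{lem:contraction}(2) and (3).
\end{proof}

\begin{lemma}\label{lem:FN2}
The vector $w_1=s!\,w$ lies in $\Lambda(F_N)$ for every $N$.
\end{lemma}

\begin{proof}
The scheme-theoretic stabilizer of a hypersurface $V(F)\subset T^L$ is the subgroup scheme on which
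the characters in $\Lambda(F)$ are trivial. Let $H$ be the stabilizer of $V(F_N)$, and let
$H_1\subset H$ be the open subgroup scheme whose points preserve $V(f_1)$. The primary component of
$V(F_N)$ along $V(f_1)$ is $V(f_1^j)$ for some $j\le m$. It is the schematic closure of an
$H_1$-stable open subscheme, so it is stable under $H_1$. Hence $x^w$ is trivial on $H_1$. It is
also trivial on $\Theta_N\subset H$.

The components of $V(F_N)$ fall into at most $s$ orbits under $\Theta_N$, and $H(k)$ permutes these
orbits. So $\Theta_NH_1$ is an open subgroup scheme of index at most $s$ in $H$. Therefore
$x^{s!\,w}$ is trivial on $H$.
\end{proof}

\begin{lemma}\label{lem:FN3}
For every finite-dimensional subspace $E\subset A$ there is an $N$ with $E\cap F_NA=0$.
\end{lemma}

\begin{proof}
The spaces $E\cap F_NA$ decrease as $N$ becomes more divisible. So it suffices to show that each
nonzero $a\in A$ lies outside some $F_NA$. The element $a$ is nonzero at the generic point of some
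associated subvariety $Y$. By Lemma~\ref{lem:leading} with $r=1$, there is a dense open set
$Y^\circ\subset Y$ such that any divisor of $a$ in $A$ either vanishes identically on $Y$ or has no
zero in $Y^\circ$.

Let $\mathcal D$ be an irreducible component of $\mu_Y^{-1}(H_w\cap\Omega)$, which is nonempty by
(b). By flatness, $\mathcal D$ has codimension one in $Y\times Z_1$ and dominates $H_w$. It also
dominates $Y$. Otherwise its closure would have the form $Y_0\times Z_1$, and the equation
$x^w(y)=x^w(z)$ on it would make $x^w$ constant on $Z_1$, contrary to (a).

Torsion points are dense in $H_w$. So there is a point $(y,z)\in\mathcal D$ with $y\in Y^\circ$ such
that $\zeta=\mu_Y(y,z)$ has finite order $N$. This $N$ is invertible in $k$, and $\zeta\in\Theta_N$.
The equation $g$ of $\zeta V(f_1)$ vanishes at $y$. It does not vanish on all of $Y$, because
$\zeta\in\Omega$. Hence $g$ does not divide $a$. Since $g$ divides $F_N$, we have $a\notin F_NA$.
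\end{proof}

\subsection{Lifting wires from the hypersurface}

\begin{proposition}\label{prop:general}
We have $w_1\in M_0$, and every free vector of $M$ is transportable for $(I,I')$.
\end{proposition}

\begin{proof}
The polynomial $F_1$ is a circuit of the ideal it generates. So $w_1\in M_0(I\cap k[L])\subset M_0(I)$
by Lemmas~\ref{lem:FN2}, \ref{lem:FN1} and~\ref{lem:contraction}(1). By (a) and
Lemmas~\ref{lem:wire} and~\ref{lem:propagate}, it remains to construct a wire for each positive
multiple $u$ of $w_1$ and each finite $B\supset W=\{0,u\}$.

First choose a positive multiple $d$ of $w_1$ with $A_B\cap x^dA_B=0$, and put $E=A_B+x^dA_B$. Then
use Lemma~\ref{lem:FN3} to choose $N$ with $E\cap F_NA=0$. Let $B_0\subset L_N$ be a finite set
that contains $W$ and $W+d$ and satisfies $E\cap A_{L_N}\subset A_{B_0}$.

We have $d\in\Lambda(F_N)$ by Lemma~\ref{lem:FN2}. Apply Proposition~\ref{prop:hyp} and
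Lemma~\ref{lem:accessible}(1) to the matched pair $((F_N),J'_N)$ on the lattice $L_N$. We obtain
$\bc\in\bk^\times$ and a finite set $\Sigma_1\subset L_N$ with the following property. Modulo $F_N$
and $J'_N$, the spans of $\Sigma_1$ and $B_0$ intersect in the span of $1+\bc x^d$ and
$x^u(1+\bc x^d)$. Let $\Sigma_2\subset L_N$ be the set that Definition~\ref{def:contraction}
provides for $B_0\cup\Sigma_1$ and the contraction of Lemma~\ref{lem:FN1}. We claim that
$\bU=\bA_{\Sigma_1\cup\Sigma_2}$, $d$ and $\bc$ form a wire.

Let $h$ be a polynomial supported on $W$. There is a polynomial $h_1$ supported on $\Sigma_1$ with
$(1+cx^d)h-h_1\in(F_N)$. The class of this difference in $A$ lies in $A_{\Sigma_2}$. The same
argument applies over $k'$, so (W1) holds.

For (W2), let $a,b\in A_B$ with $a+x^db\in U$. This element lies in $E\cap A_{L_N}$, so it is
represented by a polynomial $g$ supported on $B_0$. For some $h_1$ supported on $\Sigma_1$, the class
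of $g-h_1$ lies in $A_{\Sigma_2}$, and so $g\equiv h_1$ modulo $F_N$. By the choice of $\Sigma_1$,
we get $g\equiv(1+cx^d)h$ modulo $F_N$ for some $h$ supported on $W$. Hence
\[
(a-h)+x^d(b-ch)\in E\cap F_NA=0.
\]
Since $A_B\cap x^dA_B=0$, this gives $a=h$ and $b=ch$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We saw after Lemma~\ref{lem:circuits} that conjugate subschemes have the same tropicalization.
Conversely, suppose that the tropicalizations agree, so that $(I,I')$ is matched. By
Proposition~\ref{prop:general}, every free vector is transportable. The space $A_{M_0}$ contains the
powers of $x^{w_1}$, so it is infinite-dimensional. The nonzero ideal $I\cap k[L]$ contains a
circuit, and this circuit has at least three terms because $f_1$ divides it. So
Proposition~\ref{prop:reconstruct} shows that $Z$ and $Z'$ are conjugate.

It remains to check $(*)$ in the two special cases. In case (1), take for $Z_1$ a component that is
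not a coset. Its stabilizer has dimension less than $\dim Z$, while every associated subvariety has
dimension $\dim Z$. In case (2), the orbits of the stabilizer are finite.
\end{proof}

\section{Toric varieties and the role of the hypothesis}\label{sec:last}

\subsection{Integral subschemes of a toric variety}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $Z'\subset X_k$ have the same tropicalization as $Z$, and let $O$ be the torus orbit containing
the generic point of $Z$. On each affine chart, Lemma~\ref{lem:circuits} shows that spans of
monomials have the same dimension on $Z$ and on $Z'$. A chart that does not contain $O$ misses $Z$,
so it misses $Z'$. On a chart containing $O$, the monomials that vanish on $O$ are zero on $Z$, and
hence on $Z'$. Multiplication by any other monomial preserves the dimensions of spans on $Z$, and
hence on $Z'$, so this monomial is a nonzerodivisor on $Z'$.

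Thus $Z'$ is the schematic closure of $Z'\cap O_k$. Moreover, the circuits of $Z\cap O_k$ and
$Z'\cap O_k$ are monomial multiples of circuits on such a chart. So these two subschemes of the
torus $O_k$ have the same tropicalization.

If $Z\cap O_k$ is not a coset, then it is conjugate to $Z'\cap O_k$ by Theorem~\ref{thm:A}. Suppose
that it is a coset of a subtorus $H$, and let $L$ be the group of characters of $O$ that are trivial
on $H$. Its circuits are, up to units, the binomials $x^w-\chi(w)$ with $0\ne w\in L$, for a
homomorphism $\chi\colon L\to k^\times$. By Lemma~\ref{lem:circuits}, the ideal of $Z'\cap O_k$ is
proper and is generated by binomials $x^w-\chi'(w)$ with $\nu(\chi'(w))=\nu(\chi(w))$. Properness
forces $\chi'$ to be a homomorphism. Extend $\chi$ and $\chi'$ trivially on a complement of $L$ to
get points $t,t'\in O(k)$ with the same valuation. The two subschemes are $tH$ and $t'H$, so they
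are conjugate, with $k_0$ the prime field.

In both cases, lift the two translations along a splitting of $T\to O$ and take schematic closures
in $X$. This shows that $Z$ and $Z'$ are conjugate.
\end{proof}

\subsection{Components inside an orbit of the stabilizer}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Choose a general character $x^w$ that is trivial on $T_1$. It is constant on an associated
subvariety of $Z$ or $Z'$ exactly when that subvariety lies in an orbit of $T_1$. The ideals of
$Z^+$ and $(Z')^+$ are therefore the $\Z w$-saturations of the ideals of $Z$ and $Z'$. By
Lemma~\ref{lem:contraction} they have the same tropical scheme. Since $Z^+$ satisfies $(*)$,
Theorem~\ref{thm:A} applies.
\end{proof}

In the following examples $k=k'=\C$ with the trivial valuation. By Lemma~\ref{lem:circuits}, two
ideals then have the same tropical scheme if and only if they are matched. The first example is an
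instance of Silversmith's description \cite{Silversmith}. The second proves Theorem~\ref{thm:C}(2).

\begin{example}\label{ex:points}
Consider the subschemes of $\Gm$ defined by $(x-1)(x-2)$, by $(x-1)(x-3)$ and by $(x-1)^2$. On each
of them, any two monomials are independent and any three are dependent. So all three have the same
tropicalization, although no two are conjugate. Taking products with a torus gives such examples in
every dimension. Hence unions of cosets must be excluded in Theorem~\ref{thm:A}(1).
\end{example}

\begin{example}\label{ex:embedded}
Let $f=1+x+y$, and let $\alpha,\beta\in\C$ be algebraically independent over $\Q$. Put
\[
p_1=(\alpha,-1-\alpha),\qquad p_2=(\alpha,\beta),\qquad I_j=f\cdot\mathfrak m_{p_j}.
\]
Then $V(I_1)$ is a line with an embedded point, and $V(I_2)$ is the reduced union of that line and
an isolated point. These schemes are not conjugate.

We claim that no circuit $G$ of $(f)$ lies in $I_1$ or $I_2$. After scaling, $G=fg$ where $g$ has
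rational coefficients, so $g(p_2)\ne0$. If $g(p_1)=0$, then $f^2$ divides $G$. In that case
$x\,\partial G/\partial x$ and $y\,\partial G/\partial y$ lie in $(f)$ and are supported in
$\supp G$, so they are scalar multiples of $G$. This makes $G$ a single term, which is impossible.

For a finite set $B$, let $n_B$ be the dimension of the space of multiples of $f$ supported on $B$.
Membership in $I_j$ is one linear condition on this space, and by the claim it is a nontrivial
condition when $n_B>0$. So the elements of $I_j$ supported on $B$ form a space of dimension
$\max(n_B-1,0)$, for both values of $j$. Hence $I_1$ and $I_2$ are matched, and they have the same
tropical scheme.
\end{example}

\section*{Table of notation}

{\small
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
Symbol & Description & Reference\\
\hline
$A_B$, $A'_B$ & spans modulo $I$, $I'$ of the monomials with exponent in $B$ & \S\ref{sec:accessible}\\
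$\bk$, $\bA$, $\bA_B$ & the products $k\times k'$, $A\times A'$, $A_B\times A'_B$ & \S\ref{sec:accessible}\\
$M_0$ & the connected component of $0$ in the matroid of $I$ & \S\ref{sec:accessible}\\
$(\bU,d,\bc)$ & a wire & Definition \ref{def:wire}\\
$\Lambda(f)$ & the group generated by differences of exponents of $f$ & \S\ref{sec:hypwires}\\
$L_N$, $F_N$ & the lattice $\Z w+NL$ and a generator of $(f)\cap k[L_N]$ & \S\ref{sec:projection}\\
\hline
\end{tabular}
\end{center}
}

\end{document}
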